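\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\intr}{\operatorname{int}}

\title{Exotic Rotations, Cables, and 4-Dimensional Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from the exotically unknotted 2-sphere recently announced by OpenAI, we construct a smooth involution of the standard 4-sphere which is topologically, but not smoothly, conjugate to a rotation. Its quotient is standard and its Miyazawa invariant is trivial. More generally, under the same hypothesis, every finite orientation-preserving isometric action with a fixed surface on a closed spherical, flat, or hyperbolic 4-manifold has an exotic copy on the same smooth manifold. Apart from one family of actions on the sphere, we obtain infinitely many such copies.
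\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

A finite group acting smoothly on a closed spherical, flat, or hyperbolic 3-manifold preserves a metric of constant curvature \cite{meeks-scott,dinkelbach-leeb}. In dimension four this fails for topological reasons: the fixed set of a periodic diffeomorphism of $S^4$ can be a 2-knot with non-cyclic group \cite{giffen,gordon}. It is harder to make it fail for purely smooth reasons. Fintushel and Stern found an exotic free involution of $S^4$, which reverses orientation \cite{fintushel-stern}, and exotic actions on larger manifolds were constructed in \cite{fintushel-stern-sunukjian}. More recently, Miyazawa's invariant $|\deg|$ has detected exotic involutions on $\CP^2$ \cite{miyazawa,hughes-kim-miller} and on other 4-manifolds \cite{baraglia,s2xs2}. For a 2-knot bounding a rational homology ball, Kuhrman has expressed $|\deg|$ in terms of a Lefschetz number in monopole Floer homology \cite{kuhrman-lefschetz}. But no topologically unknotted 2-sphere is known to have $|\deg|\neq1$, and to our knowledge the simplest case has remained open. If a smooth involution of $S^4$ is topologically conjugate to a rotation about a great 2-sphere, is it smoothly conjugate to that rotation?

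We answer this question, and its analogue for all closed oriented 4-dimensional space forms, given a smooth 2-knot $K\subseteq S^4$ such that
\begin{equation}\label{eq:hypothesis}
    \pi_1(S^4\setminus K)\cong\Z\qquad\text{and}\qquad S^4\setminus K\text{ is not diffeomorphic to }S^1\times\R^3.
\end{equation}
The existence of such a knot is asserted in a preprint of OpenAI \cite[Theorems~1.1 and~1.2]{openai}; we quote the statement from \cite[(1.1)]{niu}. We have not verified that preprint, so we carry its conclusion as a hypothesis. We use nothing about $K$ beyond \eqref{eq:hypothesis}. Call two smooth actions of a finite group on $M$ \emph{smoothly equivalent} if their images are conjugate subgroups of $\operatorname{Diff}(M)$.

\begin{theorem}\label{thm:main}
    Suppose that some 2-knot satisfies \eqref{eq:hypothesis}. Let $M$ be a closed, connected, oriented Riemannian 4-manifold of constant curvature, and let $G$ be a finite group of orientation-preserving isometries of $M$. Assume that the fixed set of some element of $G$ has a 2-dimensional component.
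    \begin{enumerate}
        \item[(a)] There is a smooth action of $G$ on the smooth manifold $M$ which is topologically conjugate to the given action, but preserves no metric of constant curvature.
        \item[(b)] There are infinitely many such actions, no two smoothly equivalent, except possibly when $M=S^4$ and only one 2-sphere occurs as the fixed set of an element of $G$.
    \end{enumerate}
\end{theorem}

For cyclic groups of rotations of the sphere, we can also control the quotient.

\begin{corollary}\label{cor:rotation}
    Suppose that some 2-knot satisfies \eqref{eq:hypothesis}. For every $n\geq2$, the standard $S^4$ admits a smooth action of $\Z/n$ which is topologically, but not smoothly, conjugate to an action by rotations about a great 2-sphere. The orbit space is the standard $S^4$, and the branch locus has $|\deg|=1$.
\end{corollary}

The fixed spheres of these actions themselves satisfy \eqref{eq:hypothesis}. Thus the hypothesis is equivalent to the existence of a topologically linear involution of $S^4$ whose fixed sphere has non-standard complement.

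The actions are built by removing a free orbit of copies of $S^1\times D^3$ from $M$ and gluing in copies of the exterior of $K$. The loops are null-homotopic in $M$, so the manifold does not change. They link the fixed surfaces, so the action does. For a cyclic group of rotations this is the cabling construction, which Kanenobu used to produce knotted fixed spheres \cite{kanenobu}. The closest work to ours is that of Niu \cite{niu}, who used the same replacement to construct exotic Brunnian links, and who obtained infinite families of links by varying the loop. Part (a) of Theorem \ref{thm:main} follows quickly from equivariant cabling and Niu's non-embedding criterion (Proposition \ref{prop:niu}). By contrast, connected sum with the announced exotic 4-spheres changes the underlying space form \cite{verjovsky}.

Part (b) takes more work, because \eqref{eq:hypothesis} supplies no numerical invariant. We argue by a dichotomy on the cyclic branched covers of $K$, which are homotopy spheres. If one of them is not invertible under connected sum, we distinguish actions by the first branched cover along a fixed surface in which it appears. If all of them are invertible, then the modification along a loop becomes undetectable in any cover in which the loop unwinds to a line. We can then recover the ratio of the linking numbers of the loop with two fixed surfaces.

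Section \ref{section:resmoothing} develops the tools for both cases, and Section \ref{section:actions} proves Theorem \ref{thm:main}. Section \ref{section:examples} proves Corollary \ref{cor:rotation}, gives examples, and lists the cases we do not settle.

\section{Preliminaries}\label{section:preliminaries}

\noindent We record here what we need about the knot $K$ and about fixed sets of isometries. A map is \emph{essential} if it induces a non-trivial homomorphism of fundamental groups.

\subsection{The Exterior of the Knot}\label{subsection:exterior}

Let $H=S^1\times D^3$, where $S^1=\R/\Z$, and write
\begin{equation*}
    S^4=\partial(D^2\times D^3)=H\cup(D^2\times S^2).
\end{equation*}
We orient $H$ as a submanifold of $S^4$. Fix a 2-knot $K$ satisfying \eqref{eq:hypothesis} and let $E$ be its compact exterior. A tubular neighborhood of $K$ identifies $\partial E$ with $\partial H$. Let $t\mapsto R_t$ be a smooth loop generating $\pi_1SO(3)$. By the \emph{twist} we mean the map $(t,v)\mapsto(t,R_tv)$ of $H$ or of $\partial H$.

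\begin{lemma}\label{lem:structure}
    There is a smooth structure $\cS$ on the topological manifold $H$, standard near $\partial H$, such that $(H,\cS)$ is diffeomorphic to $E$ relative to the boundary.
\end{lemma}
\begin{proof}
    A locally flat 2-sphere in $S^4$ with infinite cyclic group is topologically unknotted \cite[Theorem~11.7A]{freedman-quinn}. By uniqueness of normal bundles \cite[\S9.3]{freedman-quinn}, there is a homeomorphism $h:E\to H$. Every homeomorphism of $S^1\times S^2$ is isotopic to a composite of the twist and reflections of the two factors \cite{gluck}, and all of these extend over $H$. We may therefore take $h$ to be the identity on the boundary, and then on a collar. Transport the smooth structure of $E$ by $h$.
\end{proof}

From now on we identify $E$ with $(H,\cS)$. For $d\geq1$, let $\cS_d$ be the pullback of $\cS$ to $(\R/d\Z)\times D^3$, which we identify with $H$ by rescaling. Let $\cS_\infty$ be the pullback to $\R\times D^3$. The oriented homotopy sphere
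\begin{equation*}
    \Sigma_d=(H,\cS_d)\cup(D^2\times S^2)
\end{equation*}
is the $d$-fold cyclic branched cover of $K$. In particular, $\Sigma_1\cong S^4$.

A homotopy sphere $\Sigma$ is \emph{invertible} if $\Sigma\#\Sigma'\cong S^4$ for some homotopy sphere $\Sigma'$. If $\Sigma$ is not invertible, then the complement of an open ball in $\Sigma$ does not embed smoothly in $S^4$. Indeed, capping off the complement of such an embedding would give an inverse.

\begin{proposition}[{Niu \cite[Theorem~2.1]{niu}}]\label{prop:niu}
    Let $A$ be a compact, connected, smooth 4-manifold with boundary $S^1\times S^2$ such that $\pi_1\partial A\to\pi_1A$ is an isomorphism. If $A$ admits an essential smooth embedding in $S^1\times S^3$, then $\intr A\cong S^1\times\R^3$.
\end{proposition}

Since $\intr E\cong S^4\setminus K$, it follows that $E$ admits no essential smooth embedding in $S^1\times S^3$, or in its open subset $S^1\times\R^3$.

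\subsection{Axes of Isometric Actions}\label{subsection:axes}

Let $M$ and $G$ be as in Theorem \ref{thm:main}. Let $\tM$ be the universal cover and $\Gamma$ the group of all lifts of elements of $G$. It acts properly discontinuously on $\tM$. The fixed set of a non-trivial element of $\Gamma$ is either finite or a connected, complete, totally geodesic surface. We call these surfaces \emph{axes}. They form a non-empty, locally finite family, which is permuted by $\Gamma$. The set $\tM^\circ$ of points with trivial stabilizer is open and connected.

We regard $\tM$ as an open subset of $S^4$. In the spherical case $\tM=S^4$. In the flat case we identify $\R^4$ with an open hemisphere by central projection, and in the hyperbolic case we first embed $\tM$ in $\R^4$ as the Klein ball. Each axis $P$ is then the intersection of $\tM$ with a unique great 2-sphere $\widehat P$. The complement $\tM\setminus P$ is diffeomorphic to $S^1\times\R^3$, and
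\begin{equation*}
    H_1(\tM\setminus P)\xrightarrow{\ \cong\ }H_1(S^4\setminus\widehat P)\cong\Z.
\end{equation*}
The class of a loop in this group is its \emph{linking number} with $P$. We fix a generator for each axis; these choices will not matter.

\begin{lemma}\label{lem:axes}
    Every finitely supported integer-valued function on the set of axes is the linking number function of a loop in $\tM^\circ$. If $M\neq S^4$, there are at least two axes.
\end{lemma}
\begin{proof}
    Distinct axes meet in dimension at most one. A small meridian at a generic point of an axis therefore lies in $\tM^\circ$, links that axis once, and links no other. Since $\tM^\circ$ is connected, we can concatenate such meridians. If $M\neq S^4$ and $P$ were the only axis, the unbounded function $\operatorname{dist}(\cdot,P)$ would descend to the compact manifold $M$.
\end{proof}

\begin{lemma}\label{lem:two-spheres}
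    Let $N$ be the complement of two distinct great 2-spheres in $S^4$. Then $\pi_1N$ is torsion-free, and the cover of $N$ corresponding to any infinite cyclic subgroup is diffeomorphic to $S^1\times\R^3$.
\end{lemma}
\begin{proof}
    The spheres span 3-dimensional subspaces of $\R^5$, whose intersection $V$ has dimension one or two. Project to $\R^5/V$. If $\dim V=1$, then $N$ is the product of $\R$ with the complement of a Hopf link in $S^3$, so $N\cong T^2\times\R^2$. If $\dim V=2$, then $N$ is the product of $\R^2$ with a four-punctured 2-sphere. Both surfaces have torsion-free fundamental group, and their covers with infinite cyclic fundamental group are open annuli.
\end{proof}

\section{Resmoothing Along Framed Loops}\label{section:resmoothing}

\noindent It is convenient to keep the topological manifold fixed and to vary its smooth structure. A \emph{framed loop} in an oriented smooth 4-manifold $Z$ without boundary is an orientation-preserving smooth embedding $c:H\to Z$. To \emph{resmooth} $Z$ along $c$ with $\cS_d$ is to replace the smooth structure on $c(H)$ by the image of $\cS_d$. This makes sense because $\cS_d$ is standard near $\partial H$. If no structure is named, we use $\cS$. Likewise, we can resmooth along a proper orientation-preserving embedding of $\R\times D^3$, called a \emph{framed line}, using $\cS_\infty$. We can also resmooth along a locally finite family of disjoint framed loops and lines.

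Resmoothing commutes with passing to covers. A component of the preimage of a loop carrying $\cS$ carries $\cS_d$, where $d\leq\infty$ is the degree with which it covers.

\subsection{Null-Homotopic Loops}\label{subsection:null-homotopic}

Let $Z$ be connected, with spin universal cover. A null-homotopic framed loop $c$ lifts to the universal cover, whose spin structure is unique.

\begin{definition}
    The loop $c$ is \emph{untwisted} if the pullback of this spin structure to $H$ is the spin structure that $H$ inherits from $S^4$.
\end{definition}

The condition is invariant under isotopy and under orientation-preserving diffeomorphisms. Precomposing with the twist interchanges the two spin structures on $H$, so every null-homotopic embedded circle has an untwisted framing. If $Z$ is spin, the condition can be tested with any spin structure on $Z$.

\begin{lemma}\label{lem:null-homotopic}
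    Let $c_1,\dots,c_s$ be disjoint, null-homotopic, untwisted framed loops in $Z$. Resmoothing along each $c_i$ with $\cS_{d_i}$ yields a manifold diffeomorphic to
    \begin{equation*}
        Z\#\Sigma_{d_1}\#\cdots\#\Sigma_{d_s}.
    \end{equation*}
    If every $d_i$ is $1$, there is a diffeomorphism from the resmoothed manifold to $Z$ which is the identity outside a compact set.
\end{lemma}
\begin{proof}
    Choose a small ball $B_0$ in the interior of $D^2\times S^2$. Then $B=S^4\setminus\intr B_0$ is a 4-ball containing $H$. Choose disjoint orientation-preserving embeddings $b_i:B\to Z$ and put $c_i'=b_i|_H$. These loops are untwisted. Resmoothing along $c_i'$ replaces $b_i(B)$ by $\Sigma_{d_i}\setminus\intr B_0$, which gives the stated connected sum. When $d_i=1$, the disk theorem provides a diffeomorphism $\Sigma_1\to S^4$ equal to the identity near $B_0$. Hence the lemma holds for the loops $c_i'$.

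    The cores of $c_i$ and $c_i'$ are freely homotopic, and a generic homotopy of a link in a 4-manifold is an isotopy. By isotopy extension and uniqueness of tubular neighborhoods, after a compactly supported ambient isotopy we have $c_i(t,v)=c_i'(t,A_i(t)v)$ for loops $A_i$ in $SO(3)$. Both framed loops are untwisted, so $A_i$ is null-homotopic. A further isotopy gives $c_i=c_i'$. A diffeomorphism of $Z$ carrying one family to the other is also a diffeomorphism between the two resmoothed manifolds.
\end{proof}

\subsection{Branched Covers}\label{subsection:branched-covers}

Let $U\subseteq S^4$ be a great 2-sphere. The $m$-fold cyclic cover of $(S^4,U)$ branched along $U$ is again $(S^4,U)$. Away from $U$, it is the standard $m$-fold covering of $\intr H\cong S^1\times\R^3$. We need to know how it affects framings.

\begin{lemma}\label{lem:parity}
    Let $c$ be an untwisted framed loop in $S^4$ which is disjoint from $U$ and has even linking number $n$ with $U$. Put $q=\gcd(m,n)$. Each component of the preimage of $c(H)$ in the $m$-fold branched cover covers $c(H)$ with degree $m/q$ and has linking number $n/q$ with the branch sphere. It is untwisted if and only if $m/q+n/q$ is odd.
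\end{lemma}
\begin{proof}
    The degree and linking number are read off from the covering of $S^1$. For any framed loop $b$ in $S^1\times\R^3$, the derivative of $b$, written in the product trivializations of the two tangent bundles, defines an element
    \begin{equation*}
        \epsilon(b)\in\pi_1GL_4^+(\R)=\Z/2.
    \end{equation*}
    On both $H$ and $S^1\times\R^3$, the spin structure inherited from $S^4$ differs from the one defined by the product trivialization by the generator of $H^1(\,\cdot\,;\Z/2)$. This is because the Lie group framing of the circle does not bound. Hence a loop $b$ of linking number $\ell$ is untwisted in $S^4$ if and only if $\epsilon(b)+\ell\equiv1\pmod 2$.

    In particular, $\epsilon(c)=1$. The covering maps preserve the product trivializations up to positive rescaling. A lift of degree $m/q$ therefore has $\epsilon\equiv m/q$, and the criterion gives the result.
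\end{proof}

\subsection{Closing Up Framed Lines}\label{subsection:lines}

The next proposition extends the non-embedding statement of Subsection \ref{subsection:exterior} to certain other smoothings of $S^1\times\R^3$.

\begin{proposition}\label{prop:lines}
    Suppose that $\Sigma_d$ is invertible for every $d$. Let $Z$ be obtained from $S^1\times\R^3$ by resmoothing along a locally finite family of disjoint framed lines and null-homotopic untwisted framed loops. Then $E$ admits no essential smooth embedding in $Z$.
\end{proposition}
\begin{proof}
    Suppose that there is such an embedding, with image $C$. Only finitely many members of the family meet $C$. Discarding the others does not change the smooth structure near $C$, so we assume that the family is finite. The structure $\cS_\infty$ is invariant under integer translations. We may thus parameterize the framed lines $\ell_1,\dots,\ell_r$ so that, for some integer $d\geq2$,
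    \begin{equation*}
        \ell_i^{-1}(C)\subseteq(0,d-1)\times D^3\qquad\text{for all }i.
    \end{equation*}
    Put $L_i=\ell_i([0,d-1]\times D^3)$. Regard $S^1\times\R^3$ as an open subset of $S^1\times S^3$. Choose a round ball $D\subseteq\R^3$ so large that the interior of $Q=S^1\times D$ contains $C$, the framed loops of the family, and all the $L_i$.

    Since $\ell_i$ is proper, we can prolong the core of $L_i$ along $\ell_i(\R\times\{0\})$ in both directions until its endpoints lie outside $Q$. The complement of $Q$ in $S^1\times S^3$ is connected and carries the fundamental group. We can therefore join these endpoints outside $Q$ so as to form a null-homotopic circle. By general position, the circles are embedded and disjoint. Each consists of the core of $L_i$ and an arc whose interior misses $C$, the framed loops, and all the $L_j$.

    Thicken these arcs to disjoint 1-handles attached along the end disks of the $L_i$. The end disks miss $C$, so the 1-handles can be chosen to miss $C$ and the framed loops as well. We obtain disjoint null-homotopic framed loops
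    \begin{equation*}
        c_i:(\R/d\Z)\times D^3\longrightarrow S^1\times S^3
    \end{equation*}
    which agree with $\ell_i$ on $[0,d-1]\times D^3$. By inserting a twist in the 1-handle if necessary, we make each $c_i$ untwisted.

    Let $Z'$ be $S^1\times S^3$ resmoothed along the $c_i$ with $\cS_d$, and along the original framed loops with $\cS$. The structures $\cS_d$ and $\cS_\infty$ agree on $(0,d-1)\times D^3$. Thus $Z'$ and $Z$ have the same smooth structure near $C$, and $E$ embeds smoothly and essentially in $Z'$. By Lemma \ref{lem:null-homotopic}, $Z'$ is the connected sum of $S^1\times S^3$ and $r$ copies of $\Sigma_d$. Sum with $r$ inverses of $\Sigma_d$ at balls disjoint from $C$. This gives an essential smooth embedding of $E$ in $S^1\times S^3$, contradicting Proposition \ref{prop:niu}.
\end{proof}

\section{Exotic Actions}\label{section:actions}

\noindent Throughout this section, $M$, $G$, $\tM$, and $\Gamma$ are as in Subsection \ref{subsection:axes}.

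\subsection{The Construction}\label{subsection:construction}

Call a framed loop $c$ in $\tM$ \emph{admissible} if it is untwisted, lies in $\tM^\circ$, and projects to an embedding in the 4-manifold $\tM^\circ/\Gamma$. By Lemma \ref{lem:axes} and general position, there are admissible loops with any prescribed finitely supported set of linking numbers.

The $\Gamma$-translates of an admissible loop $c$ are disjoint, untwisted, and locally finite. They project to a free $G$-orbit of disjoint, null-homotopic, untwisted framed loops in $M$. Let $M_c$ be $M$ resmoothed along this orbit. Its universal cover $\tM_c$ is $\tM$ resmoothed along all the translates of $c$.

The original action of $G$ is smooth on $M_c$, since it permutes the parameterized loops. By Lemma \ref{lem:null-homotopic}, there is a diffeomorphism $\theta:M_c\to M$. The formula
\begin{equation*}
    \phi_c(g)=\theta g\theta^{-1}
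\end{equation*}
defines a smooth action of $G$ on $M$. Since $\theta$ is a homeomorphism of the underlying space of $M$, the action $\phi_c$ is topologically conjugate to the given one.

\begin{proposition}\label{prop:not-isometric}
    Suppose that $c$ has non-zero linking number with an axis $P$. Then $\tM_c\setminus P$ is not diffeomorphic to $S^1\times\R^3$. Consequently, $\phi_c$ preserves no metric of constant curvature and no metric of non-positive sectional curvature.
\end{proposition}
\begin{proof}
    The map $c$ is a smooth embedding of $E$ in $\tM_c\setminus P$, and it is non-trivial on $H_1$. The first claim follows from Proposition \ref{prop:niu}.

    An invariant metric for $\phi_c$ lifts to a $\Gamma$-invariant metric on $\tM_c$, for which $P$ is the fixed set of an isometry. If the curvature is a positive constant, then $P$ is a great sphere. If the curvature is non-positive, then the normal exponential map of $P$ is a diffeomorphism. In either case $\tM_c\setminus P\cong S^1\times\R^3$, a contradiction.
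\end{proof}

To compare two of these actions, we use the following observation. A smooth equivalence between $\phi_c$ and $\phi_{c'}$ gives a diffeomorphism $M_c\to M_{c'}$ which normalizes $G$. Any lift
\begin{equation}\label{eq:lift}
    f:\tM_c\longrightarrow\tM_{c'}
\end{equation}
normalizes $\Gamma$. Hence $f$ permutes the axes, and it preserves linking numbers up to sign.

\subsection{A Non-Invertible Branched Cover}\label{subsection:non-invertible}

\begin{proposition}\label{prop:case-one}
    Suppose that $\Sigma_d$ is not invertible for some $d$. Then there are infinitely many admissible loops $c$, each linking some axis non-trivially, for which the actions $\phi_c$ are pairwise smoothly inequivalent.
\end{proposition}
\begin{proof}
    Let $\Delta$ be the complement of an open ball in $\Sigma_d$, so that $\Delta$ does not embed smoothly in $S^4$. For admissible $c$, define $m(c)\leq\infty$ to be the least $m$ such that $\Delta$ embeds smoothly in the $m$-fold cyclic cover of $\tM_c$ branched along some axis. By \eqref{eq:lift}, $m(c)$ depends only on the smooth equivalence class of $\phi_c$.

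    Fix an axis $P_1$. For $k\geq1$, put $n=2\cdot k!$ and choose an admissible loop $c_k$ with linking number $n$ with $P_1$ and $0$ with every other axis. It suffices to prove that
    \begin{equation*}
        k<m(c_k)<\infty.
    \end{equation*}

    Let $P$ be any axis and let $Z$ be the $m$-fold cover of $\tM$ branched along $P$. It is an open, simply connected subset of the $m$-fold cover of $S^4$ branched along $\widehat P$, which is $S^4$. The corresponding cover of $\tM_{c_k}$ is $Z$ resmoothed along the lifts of the translates of $c_k$. Each translate has linking number $0$ or $\pm n$ with $P$.

    Suppose that $m\leq k$. Then $m$ divides $n$ and $n/m$ is even. By Lemma \ref{lem:parity}, all of the lifts have degree one and are untwisted. A compact subset of the resmoothed $Z$ meets only finitely many of them. It thus has a neighborhood which embeds in $S^4$ resmoothed along finitely many untwisted loops, and this is the standard $S^4$ by Lemma \ref{lem:null-homotopic}. Hence $\Delta$ does not embed, and $m(c_k)>k$.

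    Now take $P=P_1$. Put $m=nd$ if $d$ is even and $m=nd/2$ if $d$ is odd. With $q=\gcd(m,n)$, the pair $(m/q,n/q)$ is $(d,1)$ in the first case and $(d,2)$ in the second. By Lemma \ref{lem:parity}, a lift of $c_k$ is untwisted and carries $\cS_d$. Let $Z'$ be the complement in $Z$ of all the other lifted loops. It is simply connected by general position. By Lemma \ref{lem:null-homotopic}, resmoothing $Z'$ along the remaining loop gives $Z'\#\Sigma_d$, which contains $\Delta$. Hence $m(c_k)\leq m$.
\end{proof}

\subsection{Invertible Branched Covers}\label{subsection:invertible}

\begin{proposition}\label{prop:case-two}
    Suppose that $\Sigma_d$ is invertible for every $d$, and that there are two distinct axes $P_1,P_2$. For $k\geq2$, let $c_k$ be an admissible loop with linking number $1$ with $P_1$, $k$ with $P_2$, and $0$ with every other axis. Then the actions $\phi_{c_k}$ are pairwise smoothly inequivalent.
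\end{proposition}
\begin{proof}
    Suppose that $\phi_{c_j}$ and $\phi_{c_k}$ are smoothly equivalent, with $j\neq k$, and let $f:\tM_{c_j}\to\tM_{c_k}$ be as in \eqref{eq:lift}. Then $e=f\circ c_j$ is a smooth embedding of $E$ in $\tM_{c_k}$ which misses every axis. Put
    \begin{equation*}
        Q_i=f(P_i),\qquad N=S^4\setminus(\widehat Q_1\cup\widehat Q_2),
    \end{equation*}
    and let $\lambda:\pi_1N\to\Z^2$ record the linking numbers with $Q_1$ and $Q_2$. If $x\in\pi_1N$ is the image under $e$ of a generator of $\pi_1E$, then $\lambda(x)=(\pm1,\pm j)$.

    Only finitely many translates of $c_k$ meet the image of $e$. Let $N'$ be $N$ resmoothed along these translates, so that $e$ is a smooth embedding of $E$ in $N'$. Let $y\in\pi_1N$ be represented by the core of one of them. This loop links exactly two axes, with linking numbers $\pm1$ and $\pm k$. So either $\lambda(y)$ has a zero coordinate, or it is $(\pm1,\pm k)$ or $(\pm k,\pm1)$. Since $j,k\geq2$ and $j\neq k$,
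    \begin{equation}\label{eq:not-parallel}
        \lambda(y)\in\R\cdot\lambda(x)\quad\Longrightarrow\quad\lambda(y)=0.
    \end{equation}

    Pass to the cover of $N$ corresponding to the infinite cyclic subgroup $\langle x\rangle$. By Lemma \ref{lem:two-spheres}, it is $S^1\times\R^3$. The preimages of our finitely many loops form a locally finite family of disjoint framed lines and framed loops. Suppose that a compact component covers the loop $y$ with degree $a\geq1$. Then $y^a$ is conjugate to $x^b$ for some $b$, so $a\lambda(y)=b\lambda(x)$. By \eqref{eq:not-parallel}, $b=0$. Thus $y^a=1$, and $y=1$ because $\pi_1N$ is torsion-free. The component is therefore a null-homotopic lift of degree one. It is untwisted, as one sees by pulling back the spin structure of $S^4$.

    The corresponding cover of $N'$ is thus a manifold $Z$ as in Proposition \ref{prop:lines}. But $e$ lifts to an essential smooth embedding of $E$ in $Z$, which is a contradiction.
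\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsection:proof}

The assumption on $G$ says that there is an axis. Choose an admissible loop $c$ which links it once. By Subsection \ref{subsection:construction} and Proposition \ref{prop:not-isometric}, the action $\phi_c$ proves (a).

For (b), Lemma \ref{lem:axes} shows that there are at least two axes outside the excluded case. If some $\Sigma_d$ is not invertible, apply Proposition \ref{prop:case-one}. Otherwise, apply Proposition \ref{prop:case-two}. Each of the loops so obtained links an axis non-trivially, so by Proposition \ref{prop:not-isometric} each of the actions has the properties in (a). \qed

\section{Examples}\label{section:examples}

We continue to assume that $K$ satisfies \eqref{eq:hypothesis}, and we begin with cyclic groups of rotations. Let $U\subseteq S^4$ be a great 2-sphere and let $c$ be an untwisted framed loop in $S^4$ with linking number $n>0$ with $U$. The proof of Lemma \ref{lem:null-homotopic}, with the spin structure of $S^4$ used to compare framings, shows that $c$ is unique up to isotopy in $S^4\setminus U$. Resmoothing $S^4$ along $c$ gives the standard $S^4$, in which $U$ becomes a smooth 2-knot $K_n$. This is the \emph{$n$-cable} of $K$.

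\begin{proposition}\label{prop:cables}
    The knot $K_n$ is topologically unknotted and satisfies \eqref{eq:hypothesis}. If $2m$ divides $n$, then the $m$-fold cyclic branched cover of $K_n$ is the standard $S^4$. If $n$ is even, then $|\deg(K_n)|=1$.
\end{proposition}
\begin{proof}
    The topological pair has not changed, and $E$ embeds essentially in the complement of $K_n$. This proves the first claim. If $2m$ divides $n$, then by Lemma \ref{lem:parity} the lifts of $c$ to the $m$-fold branched cover have degree one and are untwisted. The second claim follows from Lemma \ref{lem:null-homotopic}.

    For the last claim we use Kuhrman's tubing theorem \cite[Theorem~1.1]{kuhrman-tubing}: all 2-knots obtained by tubing together the components of a given link of 2-spheres have the same $|\deg|$. (Satellite formulas for $|\deg|$ are studied in \cite{bohm-montague}.) Choose distinct points $z_1,\dots,z_n\in D^2$ with $|z_i|=1/2$, and let
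    \begin{equation*}
        L=\{z_1,\dots,z_n\}\times S^2\subseteq H\cup(D^2\times S^2)=S^4.
    \end{equation*}
    The components of $L$ bound disjoint balls
    \begin{equation*}
        B_i=([z_i,2z_i]\times S^2)\cup(\{2z_i\}\times D^3),
    \end{equation*}
    each of which meets the core of $H$ once. Join $B_i$ to $B_{i+1}$, for $1\leq i<n$, by 3-dimensional 1-handles inside $D^2\times S^2$. The union is a ball, so its boundary is an unknotted sphere obtained by tubing $L$. Each 1-handle can be attached with either orientation behavior. We can thus arrange that the $n$ intersections with the core of $H$ all have the same sign, or that their signs alternate. Call the resulting spheres $U'$ and $U''$. As $n$ is even, their linking numbers with the core are $n$ and $0$.

    Now resmooth along $H$. The sphere $U'$ becomes $K_n$. The sphere $U''$ remains unknotted, by Lemma \ref{lem:null-homotopic} applied in $S^4\setminus U''$. Both are still obtained by tubing $L$, and the unknot has $|\deg|=1$ \cite{miyazawa}.
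\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rotation}]
    Take the deck action on the $n$-fold cyclic branched cover of $K_{2n}$. By Proposition \ref{prop:cables}, the cover and its quotient are both standard, and $|\deg(K_{2n})|=1$. This action is $\phi_c$, where $G$ is the group of rotations of order $n$ and $c$ is a lift of the loop defining $K_{2n}$. The loop $c$ has linking number $2$ with the axis, so Proposition \ref{prop:not-isometric} applies.
\end{proof}

\begin{remark}
    The loop $c$ can be placed in an arbitrarily small round ball $B$ centered on the axis. Applying Lemma \ref{lem:null-homotopic} in $\intr B$, we may take $\theta$ to be supported in $B$. Then $\phi_c$ agrees with the rotation action outside $B$. The rotation action is thus a $C^0$ limit of exotic copies of itself. It is not a $C^1$ limit of them, by Palais' stability theorem \cite{palais}.
\end{remark}

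\begin{example}[Linear Actions]
    A non-trivial element of $SO(5)$ fixes either two points or a 2-sphere in $S^4$. Theorem \ref{thm:main}(a) therefore applies to every finite subgroup of $SO(5)$ which is not \emph{pseudofree}, that is, in which some non-trivial element has non-isolated fixed points. Part (b) applies to every non-cyclic finite subgroup of $SO(3)\subseteq SO(5)$. It also applies to the group $\Z/6$ generated by $(1,-1,e^{2\pi i/3})$ acting on $\R\oplus\C\oplus\C$.
\end{example}

\begin{example}[Tori and Hyperbolic Manifolds]
    The involution $(z,w)\mapsto(-z,w)$ of $T^2\times T^2$ has infinitely many exotic copies on the standard 4-torus. For hyperbolic examples, take a cocompact reflection group of hyperbolic 4-space and a torsion-free, orientation-preserving normal subgroup of finite index. The product of the reflections in two adjacent walls descends to an isometry of the quotient $M$ with a fixed surface. The group it generates has infinitely many exotic copies acting on $M$. By Proposition \ref{prop:not-isometric}, none of these actions preserves a metric of non-positive sectional curvature.
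\end{example}

Three questions remain open here. First, when there is a single axis, as for the involution of Corollary \ref{cor:rotation}, we obtain an infinite family only if some cyclic branched cover of $K$ is not invertible (Proposition \ref{prop:case-one}). Second, our method does not apply to pseudofree actions, which have no surface for a loop to link. Third, Proposition \ref{prop:cables} shows that $|\deg|$ misses some exotic unknots, but we do not know whether $|\deg|=1$ for every 2-knot with infinite cyclic group.

\end{document}
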